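# On three-dimensional motions of an ideal fibre-reinforced fluid. Classification and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinematic equations of an ideal fibre-reinforced fluid are analysed in three-dimensional spaces of constant curvature. Two conditions are imposed, both of which hold automatically in two dimensions: the fibres are orthogonal to a family of surfaces, and there is no shear transverse to the fibres. The resulting motions, steady or not, are classified locally. Apart from motions with rigid helical fibres and motions with one degree of freedom, each is either a stack of two-dimensional motions obeying the third-order Gauss equation of Demskoi and Schief, or is governed by the Weingarten system of classical differential geometry. Thus integrability, which has to be imposed in two dimensions, is forced in three unless the motion is laminar. The Weingarten motions admit a Lax representation and may contain any analytic curve as a fibre. The associated velocity fields are determined, and explicit examples are presented.

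## 1. Introduction

An ideal fibre-reinforced fluid is an incompressible medium threaded by inextensible material lines, the fibres. The model goes back to Spencer's theory of fibre-reinforced materials [1] and was used by Hull et al. [2] to describe the forming of composites. Its kinematic equations conceal an integrable structure, which was found first for steady planar motions [3, 4] and then for non-steady planar motions [5, 6]. Demskoi and Schief [7] passed from the plane to a curved stratum. They showed that steady motions on a surface of constant Gaussian curvature $\hat K$ are governed by the Gauss equation

$$\left(\frac{u_{ns}}{\psi}\right)_n+(\psi''+\hat K\psi)u_s=0 \tag{1.1}$$

of the metric $u_s^2ds^2+\psi^2dn^2$, where $u$ is arc length along the fibres and $\psi(u)$ is arbitrary. They also isolated two integrable families. One, given by $\psi''=k\psi$, is related to the sine-Gordon equation, and the other to the Tzitzéica equation.

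All of this work is confined to two dimensions, and it is remarked in [7] that three-dimensional motions had resisted these methods. Indeed, the kinematic equations are underdetermined in three dimensions, and two properties on which (1.1) rests are lost. The fibres need not be orthogonal to a family of surfaces, and the cross-section of a thin bundle of fibres may change its shape.

Here, we retain these two properties and classify the resulting motions, steady or not, in any three-dimensional space of constant curvature $K$ (Theorem 3.1). The motions of [6, 7] reappear as one class. They are *laminar*, in the sense that the fluid is foliated by material surfaces which consist of fibres and move without stretching. Our main conclusion is that **every motion of the kind considered which is not laminar is integrable**. Apart from a linear special case, the metric of space then has the form

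$$g=u_s^2ds^2+\psi_1^2dx^2+\psi_2^2dy^2,\qquad \psi_1'=a\psi_2,\quad \psi_2'=b\psi_1 \tag{1.2}$$

with constants $a,b$, so that no arbitrary function $\psi$ survives. The place of (1.1) is taken by a compatible system which includes

$$\left(\frac{u_{xs}}{\psi_1}\right)_x+\frac{a\,u_yu_{ys}}{\psi_2}+(\psi_1''+K\psi_1)u_s=0,\qquad bu_{xx}+au_{yy}+(K+ab)\psi_1\psi_2=0 .$$

The surfaces $s=\text{const}$ all have the same constant Gaussian curvature, and the fibres are their orthogonal trajectories.

Triply orthogonal systems of this kind are known as Weingarten systems. Their existence theory and Bäcklund transformation are classical and due to Bianchi [8, 9]. They are treated as soliton systems by Rogers and Schief [10], and Perline [11] has generated them by means of curve flows. We do not claim the system or its integrability as new. What is new, to our knowledge, is that it governs three-dimensional motions of a fibre-reinforced fluid and that the kinematics single it out. The laminar motions are akin to the generalised plane deformations of Pipkin [12] and to the slip-surface motions of Yin and Pipkin [13].

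As in [7], the analysis is local and purely kinematic. In two dimensions, pressure and fibre tension can always be chosen so as to balance momentum [14]. We make no such assertion in three dimensions, where a body force may be needed to sustain a given motion.

## 2. The governing equations

### 2.1. The mathematical setup

Let $M^3$ have metric $g$ of constant curvature $K$, and let $\tau$ denote time. The velocity $\boldsymbol q$ and the fibre direction $\boldsymbol t$ are smooth vector fields subject to

$$\|\boldsymbol t\|=1,\qquad \operatorname{div}\boldsymbol q=0,\qquad \partial_\tau\boldsymbol t+[\boldsymbol q,\boldsymbol t]=0. \tag{2.1}$$

A dot denotes the material derivative $\partial_\tau+\mathcal L_{\boldsymbol q}$, and a quantity is called *convected* if its material derivative vanishes.

We pull all quantities back to a fixed domain of particles, where the dot is the ordinary time derivative. A motion then becomes a family of metrics $g(\tau)$ of curvature $K$ with a time-independent volume form and a time-independent unit vector field $\boldsymbol t$. Conversely, any such family defines a motion, unique up to a superposed rigid motion, since each $g(\tau)$ is locally isometric to $M^3$.

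Put $\omega^0=g(\boldsymbol t,\cdot)$, $h=g-(\omega^0)^2$ and $\gamma=\dot\omega^0$. The rate of strain splits according to

$$\dot g=\omega^0\otimes\gamma+\gamma\otimes\omega^0+\dot h,\qquad \gamma(\boldsymbol t)=0,\quad \dot h(\boldsymbol t,\cdot)=0,\quad \operatorname{tr}\dot h=0. \tag{2.2}$$

Thus, $\gamma$ measures shear along the fibres and $\dot h$ measures shear transverse to them. We call a motion *longitudinal* if

$$\omega^0\wedge d\omega^0=0,\qquad \dot h=0. \tag{2.3}$$

The integral surfaces of $\omega^0=0$ are termed *normal surfaces*. A longitudinal motion is rigid precisely when $\gamma=0$.

On a surface, both conditions (2.3) are automatic. If $u$ is a convected arc length and $n$ a convected fibre label then $h=\psi(u,n)^2dn^2$ and $\omega^0=u_sds$. The Gauss equation for curvature $\hat K$ reads

$$\left(\frac{u_{ns}}{\psi}\right)_n+(\psi_{uu}+\hat K\psi)u_s=0, \tag{2.4}$$

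with $\tau$ as a parameter. This is the equation of [6] if $\hat K=0$, and it is (1.1) if $\psi=\psi(u)$.

From now on, we consider longitudinal motions in a region where $\gamma\neq0$. Whenever cases are distinguished, the quantity concerned is assumed to vanish either identically or nowhere. Finitely many such distinctions are made, so that the conclusions hold near every point of an open dense set.

### 2.2. An adapted orthonormal frame

Since $h$ is convected, $h=(\omega^1)^2+(\omega^2)^2$ with convected one-forms $\omega^1,\omega^2$. Let $e_0=\boldsymbol t,e_1,e_2$ be the frame dual to $\omega^0,\omega^1,\omega^2$, and let $D_i$ be the derivative along $e_i$. By (2.3)₁, the connection forms defined by $\nabla e_i=\omega^j_ie_j$ may be written as

$$\begin{aligned}
\omega^1_0&=\kappa_1\omega^0+\alpha\omega^1+\sigma\omega^2,\\
\omega^2_0&=\kappa_2\omega^0+\sigma\omega^1+\delta\omega^2,\\
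\omega^2_1&=\nu\omega^0+\rho_1\omega^1+\rho_2\omega^2 .
\end{aligned} \tag{2.5}$$

With $\beta=\sigma+\nu$, the first structure equations are

$$\begin{aligned}
d\omega^0&=\omega^0\wedge(\kappa_1\omega^1+\kappa_2\omega^2),\\
d\omega^1&=\omega^0\wedge(\alpha\omega^1+\beta\omega^2)+\rho_1\,\omega^1\wedge\omega^2,\\
d\omega^2&=\omega^0\wedge\big((\sigma-\nu)\omega^1+\delta\omega^2\big)+\rho_2\,\omega^1\wedge\omega^2 .
\end{aligned} \tag{2.6}$$

Here, $(\kappa_1,\kappa_2)$ is the curvature vector of the fibres. The shape operator and the Gaussian curvature of the normal surfaces are

$$S=\begin{pmatrix}\alpha&\sigma\\ \sigma&\delta\end{pmatrix},\qquad G=K+\det S. \tag{2.7}$$

The key quantity is the symmetric tensor $P=\nabla^\perp_{\boldsymbol t}S+S^2-(\det S)I$, with components

$$\begin{aligned}
P_{11}&=D_0\alpha+\alpha(\alpha-\delta)+2\sigma(\sigma-\nu),\\
P_{12}&=D_0\sigma+\sigma(\alpha+\delta)+\nu(\alpha-\delta),\\
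P_{22}&=D_0\delta+\delta(\delta-\alpha)+2\sigma\beta .
\end{aligned} \tag{2.8}$$

The curvature conditions $d\omega^i_j+\omega^i_l\wedge\omega^l_j=K\omega^i\wedge\omega^j$ have nine components. These are the four relations

$$D_1\kappa_1=\kappa_1^2+\rho_1\kappa_2+G+P_{11}, \tag{2.9a}$$
$$D_2\kappa_1=\kappa_2(\kappa_1+\rho_2)+P_{12}, \tag{2.9b}$$
$$D_1\kappa_2=\kappa_1(\kappa_2-\rho_1)+P_{12}, \tag{2.9c}$$
$$D_2\kappa_2=\kappa_2^2-\rho_2\kappa_1+G+P_{22}, \tag{2.9d}$$

the Codazzi equations of the normal surfaces

$$D_1\sigma-D_2\alpha+\rho_1(\alpha-\delta)+2\rho_2\sigma=0, \tag{2.10a}$$
$$D_1\delta-D_2\sigma+\rho_2(\delta-\alpha)+2\rho_1\sigma=0, \tag{2.10b}$$

and

$$D_0\rho_1-D_1\nu+\alpha(\rho_1-\kappa_2)+(\sigma-\nu)\rho_2+\beta\kappa_1=0, \tag{2.11a}$$
$$D_0\rho_2-D_2\nu+\delta(\rho_2+\kappa_1)-(\sigma-\nu)\kappa_2+\beta\rho_1=0, \tag{2.11b}$$
$$D_1\rho_2-D_2\rho_1+\rho_1^2+\rho_2^2+G=0. \tag{2.11c}$$

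### 2.3. The convection condition

Write $\gamma=\gamma_1\omega^1+\gamma_2\omega^2$, so that $\dot e_0=0$, $\dot e_1=-\gamma_1e_0$ and $\dot e_2=-\gamma_2e_0$. The time derivatives of (2.6)₂,₃ show that $\alpha,\delta,\sigma,\nu$ are convected and that

$$\dot\rho_1=\gamma_2\alpha-\gamma_1\beta,\qquad \dot\rho_2=\gamma_2(\sigma-\nu)-\gamma_1\delta. \tag{2.12}$$

Hence, $S$, $G$ and $P$ are convected. For any convected function $\phi$, we have $(D_j\phi)^{\displaystyle\cdot}=-\gamma_jD_0\phi$ for $j=1,2$. On use of this rule and (2.12), the time derivatives of the Codazzi equations (2.10) reduce to

$$\gamma_2P_{11}-\gamma_1P_{12}=0,\qquad \gamma_2P_{12}-\gamma_1P_{22}=0 .$$

This algebraic constraint has no counterpart on a surface. We record it as follows.

**Theorem 2.1.** *In a longitudinal motion, the tensor $P$ is convected. Wherever $\gamma\neq0$, it is a multiple of $\gamma\otimes\gamma$. Hence, either $P=0$, or $P$ has rank one and the direction of $\gamma$ is convected.*

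## 3. Isolation of the integrable case via compatibility

We now examine the two alternatives in turn.

### 3.1. The case $P=0$

It follows from (2.8) that
$$D_0\det S=\delta P_{11}-2\sigma P_{12}+\alpha P_{22}=0 .$$
Next, write $\omega^0=\ell\,ds$, so that $\kappa_j=-D_j\ln\ell$. On each normal surface, the relations (2.9) then state that $\operatorname{Hess}\ell=-G\ell\,h$. Insertion into the identity $\operatorname{div}\operatorname{Hess}\ell=d\Delta\ell+G\,d\ell$, valid on any surface, yields $\ell\,dG=0$. Since $G$ is also convected, $k=\det S$ is constant in space and time. Thus, all normal surfaces have the same constant Gaussian curvature $G=K+k$.

Suppose first that they are not umbilic. As $S$ is convected, we may choose the convected coframe such that $\sigma=0$. Then $P=0$ means that $\nu=0$ and

$$D_0\alpha=\alpha(\delta-\alpha),\qquad D_0\delta=\delta(\alpha-\delta).$$

The pair $(\alpha,\delta)$ takes its values in an arc of the curve $\alpha\delta=k$ on which this vector field has no zeros. The parameter of its flow therefore defines a convected function $u$ with $D_0u=1$, $\alpha=\alpha(u)$ and $\delta=\delta(u)$.

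Define positive functions $\psi_1(u),\psi_2(u)$ by $\psi_1'=\alpha\psi_1$ and $\psi_2'=\delta\psi_2$. The above equations imply that $a=\psi_1'/\psi_2$ and $b=\psi_2'/\psi_1$ are constants with $ab=k$. The Codazzi equations become
$$\rho_1=-\alpha D_2u,\qquad \rho_2=\delta D_1u .$$
By (2.6), these say precisely that the convected forms $\omega^1/\psi_1$ and $\omega^2/\psi_2$ are closed. Accordingly, there are convected functions $x,y$ such that

$$g=u_s^2ds^2+\psi_1^2dx^2+\psi_2^2dy^2,\qquad \psi_1'=a\psi_2,\quad\psi_2'=b\psi_1. \tag{3.1}$$

In the umbilic case, $S=\alpha I$ with $\alpha$ constant. If $\alpha\neq0$ then $h=e^{2\alpha u}h_0$, where $u$ is a convected arc length and $h_0$ is a fixed metric on the space of fibres. We introduce isothermal coordinates for $h_0$ and absorb the conformal factor into $u$. This leads again to (3.1), with $a=b=\alpha$ and $\psi_1=\psi_2=e^{\alpha u}$.

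If $\alpha=0$ then the normal surfaces are totally geodesic, and $h$ is a fixed metric of curvature $K$ on the space of fibres. All that remains is the linear equation $\operatorname{Hess}\ell=-K\ell\,h$.

In terms of
$$v=\frac{u_{xs}}{\psi_1},\qquad w=\frac{u_{ys}}{\psi_2},$$
the connection forms of (3.1) are

$$\omega^1_0=\psi_1'dx-v\,ds,\qquad \omega^2_0=\psi_2'dy-w\,ds,\qquad \omega^2_1=bu_xdy-au_ydx. \tag{3.2}$$

Substitution into the curvature conditions shows that (3.1) has constant curvature $K$ if and only if $u$ obeys the *Weingarten system*

$$\begin{aligned}
F_0&:=bu_{xx}+au_{yy}+G\psi_1\psi_2=0,\\
F_1&:=v_x+au_yw+G\psi_1u_s=0,\\
F_2&:=w_y+bu_xv+G\psi_2u_s=0,\\
F_3&:=v_y-bu_xw=0,\\
F_4&:=w_x-au_yv=0,
\end{aligned} \tag{3.3}$$

where $G=K+ab$. The last two equations are equivalent, since $\psi_1F_3=\psi_2F_4$.

### 3.2. The case $P\neq0$

By Theorem 2.1, the convected coframe may be chosen such that

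$$P_{12}=P_{22}=0,\qquad P_{11}\neq0,\qquad\gamma_2=0 .$$

Let a bar denote the value of a quantity at a fixed reference time. Then there is a function $A$, the amount of shear, with

$$\omega^0=\bar\omega^0-A\omega^1,\qquad D_1=\bar D_1+AD_0,\qquad \dot A\neq0, \tag{3.4}$$

while $D_0$ and $D_2$ do not depend on time. Integration of (2.12) and substitution of (3.4) into (2.6)₁ give

$$\rho_1=\bar\rho_1+\beta A,\qquad \rho_2=\bar\rho_2+\delta A,\qquad \kappa_2=\bar\kappa_2-\beta A, \tag{3.5}$$

$$D_0A=\bar\kappa_1-\kappa_1-\alpha A,\qquad D_2A=(\bar\rho_1-\bar\kappa_2)A+\beta A^2. \tag{3.6}$$

We call an expression *rational* if it is a rational function of $A$ with convected coefficients. At each particle, $A$ runs through an interval as time passes. Hence, a rational expression which vanishes during the motion vanishes identically in $A$. Two further observations will be used.

- If $\beta=0$ then $\omega^1\wedge d\omega^1=0$ by (2.6). The integral surfaces of $\omega^1=0$ are material and consist of fibres, and $\dot g$ vanishes on them. The motion is therefore laminar, and we call these surfaces *laminae*.
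- If $\kappa_1$ and $D_1A$ are rational then, by (3.4) and (3.6), $A$ obeys a Pfaffian system with time-independent coefficients. Thus $A$, and with it $g$, is determined by the value of $A$ at one particle. We then say that the motion has *one degree of freedom*.

**(i) $\delta\neq0$.** Since $\dot\rho_2\neq0$, we may assume that $\rho_2\neq0$. By (3.5) and (3.6), the relation (2.9d) states that $\rho_2\kappa_1$ is a quadratic polynomial in $A$ with leading term $2\beta^2A^2$. Hence, $\kappa_1$ is rational and

$$\kappa_1=\frac{2\beta^2}{\delta}A+O(1)$$

as a function of the indeterminate $A\to\infty$. Comparison of the terms of order $A^2$ in (2.9b) gives

$$\frac{2\beta^3}{\delta}=-\beta\left(\frac{2\beta^2}{\delta}+\delta\right),$$

that is, $\beta(4\beta^2+\delta^2)=0$. Thus, $\beta=0$. Moreover, (2.11c) expresses $\delta D_1A$ as a polynomial in $A$. The motion is laminar and has one degree of freedom.

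In the remaining cases, $\delta=0$, and we claim that again $\beta=0$. If $\sigma\neq0$, this follows from $P_{22}=2\sigma\beta$. If $\sigma=0$ then $P_{11}=D_0\alpha+\alpha^2\neq0$, so that we may assume $\alpha\neq0$, and $P_{12}=\nu\alpha$ yields $\nu=0$. Consequently, the motion is laminar, the quantities $\rho_1,\rho_2,\kappa_2$ are convected, and $P_{12}=0$ reduces to $D_0\sigma=0$.

**(ii) $\delta=0$, $\dot\kappa_1=0$.** Up to sign, the second fundamental form of a lamina is
$$\kappa_1(\omega^0)^2+2\sigma\omega^0\omega^2-\rho_2(\omega^2)^2 .$$
Both fundamental forms are therefore convected, so that each lamina moves rigidly. The time derivatives of (2.9a) and (2.9c) give $D_0\kappa_1=D_0\kappa_2=0$. Since also $D_0\nu=-D_0\sigma=0$, the frame has constant connection coefficients along each fibre. Hence, each fibre is an orbit of a one-parameter group of isometries.

**(iii) $\delta=0$, $\dot\kappa_1\neq0$, $\sigma\neq0$.** The time derivative of (2.9d) gives $\rho_2=0$. Then (2.10b) and (2.11b) become
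$$D_2\sigma=2\sigma\rho_1=2\sigma\kappa_2 .$$
By (2.6), we have
$$[D_0,D_2]=-\kappa_2D_0,\qquad [D_0,D_1]=-\kappa_1D_0-\alpha D_1-2\sigma D_2 .$$
The first commutator applied to $\sigma$ shows that $D_0\rho_1=0$, whence $D_1\sigma=0$ by (2.11a). The second then shows that $D_2\sigma=0$. Thus, $\sigma$ is constant, $\rho_1=\kappa_2=0$, and (2.11c) yields $K=\sigma^2$.

All three forms $d\omega^i$ are now multiples of $\omega^0\wedge\omega^1$, with $d\omega^2=2\sigma\,\omega^0\wedge\omega^1$. Hence, $\omega^0$ and $\omega^1$ descend to the surface formed by the integral curves of the convected field $e_2$, and

$$g=\hat g+(dz+\zeta)^2,\qquad \hat g=(\omega^0)^2+(\omega^1)^2,\qquad d\zeta=2\sigma\,\omega^0\wedge\omega^1, \tag{3.7}$$

with $z$ and $\zeta$ convected. By (2.9a), the curvature of $\hat g$ is $\hat K=4K$. This is the Hopf fibration of the three-sphere.

**(iv) $\delta=0$, $\dot\kappa_1\neq0$, $\sigma=0$.** As before, $\rho_2=0$. Hence, $\omega^2$ is closed and $\omega^2=dz$ with $z$ convected.

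If $\rho_1\neq\kappa_2$ then (2.9c) and (3.4) give $\kappa_1=\bar\kappa_1+cA$ with $c$ convected, and $c\neq0$ because $\dot\kappa_1\neq0$. Then (2.9a) expresses $cD_1A$ as a polynomial in $A$, so that the motion has one degree of freedom.

If $\rho_1=\kappa_2$ then (2.9c) and (2.11a) show that $\rho_1=\rho_1(z)$, and (2.11c) reads $\rho_1'=\rho_1^2+K$. Define $f(z)>0$ by $f'=-\rho_1f$. By (2.6), the forms $\omega^0/f$ and $\omega^1/f$ descend to the surface formed by the integral curves of $e_2$. Therefore,

$$g=dz^2+f(z)^2\hat g,\qquad f''+Kf=0, \tag{3.8}$$

where $\hat g$ has the constant curvature $\hat K=f'^2+Kf^2$.

In both (3.7) and (3.8), the area form of $\hat g$ and the unit fibre direction on the quotient surface are convected. Thus, $\hat g(\tau)$ is a two-dimensional motion and is governed by (2.4).

Conversely, any two-dimensional motion of the stated curvature $\hat K$ defines, via (3.7) or (3.8), metrics of curvature $K$ which obey (2.3). Likewise, any family of solutions of (3.3) with $u_s\neq0$ defines such metrics on the domain of particles $(u,x,y)$. We have therefore proved the main result of this paper.

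**Theorem 3.1.** *Consider a longitudinal motion, steady or not, in a three-dimensional space of constant curvature $K$. Near every point of an open dense subset of the region in which it is not rigid, the motion belongs to one of the following classes.*

1. ***Weingarten motions.*** *The normal surfaces all have the same constant Gaussian curvature. Either they are totally geodesic, or the metric has the form (3.1) with $u,x,y$ convected and $u$ a solution of (3.3).*
2. ***Stratified motions.*** *The motion is the lift (3.7) or (3.8) of a motion on a surface of constant curvature and is governed by (2.4).*
3. ***Helical motions.*** *The laminae move rigidly, and the fibres are orbits of one-parameter groups of isometries.*
4. ***Laminar motions with one degree of freedom.***

*Classes 2–4 are laminar, so that every non-laminar longitudinal motion is a Weingarten motion. Conversely, any solution of (3.3) or (2.4) with $u_s\ne0$ which depends smoothly on the parameter $\tau$ generates a longitudinal motion.*

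In Euclidean space, the strata in Class 2 are parallel planes or concentric spheres, and the fibres in Class 3 are lines, circles or helices. The Tzitzéica case of [7] requires $\hat K<0$ and appears in Class 2 in hyperbolic space.

## 4. Integrability

### 4.1. A Lax representation

The linear representation which underlies Bianchi's Bäcklund transformation (cf. [10, chapter 2]) may be given a form which is uniform in $a,b$ and $K$. Let $(\lambda,\mu)$ be a real or complex point of the conic

$$\lambda^2+k\mu^2=G,\qquad\mu\neq0, \tag{4.1}$$

and set

$$\begin{aligned}
\Theta_1&=\lambda\psi_1dx-\mu\psi_2'dy+\mu^{-1}w\,ds,\\
\Theta_2&=\mu\psi_1'dx+\lambda\psi_2dy-\mu^{-1}v\,ds,\\
\Omega&=-au_ydx+bu_xdy+\lambda\mu^{-1}u_sds .
\end{aligned}$$

On use of $\psi_1'=a\psi_2$, $\psi_2'=b\psi_1$ and (4.1), differentiation gives

$$\begin{aligned}
d\Omega+\Theta_1\wedge\Theta_2&=F_0\,dx\wedge dy,\\
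d\Theta_1-\Omega\wedge\Theta_2&=-\mu^{-1}ds\wedge(F_4dx+F_2dy),\\
d\Theta_2+\Omega\wedge\Theta_1&=\mu^{-1}ds\wedge(F_1dx+F_3dy).
\end{aligned}$$

The left-hand sides are the curvature components of the following linear system.

**Theorem 4.1.** *For every point of the conic (4.1), the system*

$$d\Psi=\begin{pmatrix}0&\Theta_1&\Theta_2\\-\Theta_1&0&\Omega\\-\Theta_2&-\Omega&0\end{pmatrix}\Psi$$

*is compatible if and only if $u$ obeys (3.3).*

### 4.2. Sine-Gordon and Liouville connections

The system (3.3) implies that $v^2+w^2+Gu_s^2$ is independent of $x$ and $y$. This extends the first integral found in [7] for $\psi''=k\psi$. Each of the Cases (A)–(C) of [7] has a three-dimensional counterpart.

**(A)** Let $K=0$ and $(\psi_1,\psi_2)=(1,u)$, so that the normal surfaces are developable. If the fibres are curved then we may reparametrise $s$ such that $v=\sin\vartheta$ and $w=\cos\vartheta$. The system (3.3) reduces to

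$$u=x\vartheta_y+m,\qquad \vartheta_{ys}=\sin\vartheta,\qquad m_{ys}=m\cos\vartheta$$

for functions $\vartheta$ and $m$ of $y$ and $s$. These are the sine-Gordon equation and its linearisation. For instance, the kink $\vartheta=4\arctan e^{y+s}$ leads to

$$u=2x\operatorname{sech}(y+s)+\sum_jc_j\,e^{\lambda_jy+s/\lambda_j}\left[\tanh(y+s)-\tfrac12(\lambda_j+\lambda_j^{-1})\right]$$

with arbitrary constants $c_j$ and $\lambda_j\neq0$.

**(B)** If $\psi_1=\psi_2=e^u$ then $F_0=0$ is the Liouville equation
$$u_{xx}+u_{yy}+(K+1)e^{2u}=0 .$$
Explicit Euclidean motions of this kind are given in Section 5.2.

**(C)** If $(\psi_1,\psi_2)=(\cos u,\sin u)$ or $(\cosh u,\sinh u)$ then $F_0=0$ becomes, respectively,

$$u_{xx}-u_{yy}+(K-1)\sin u\cos u=0,\qquad u_{xx}+u_{yy}+(K+1)\sinh u\cosh u=0 .$$

For $K=0$, the first choice is the pseudospherical Weingarten system. Its Bäcklund transformation [8, 10] therefore generates three-dimensional fibre distributions.

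### 4.3. The generality of the solutions

Although (3.3) is overdetermined, it places no restriction on the shape of a single fibre. In Euclidean space, this goes back to Bianchi [8]. We include a proof which is valid for all $K$.

We may take $b\neq0$, since $x$ and $y$ may be interchanged and $a=b=0$ is the totally geodesic case. Direct differentiation produces the identities

$$\begin{aligned}
\partial_sF_0&=b\psi_1F_1+a\psi_2F_2,\\
\partial_yF_1-\partial_xF_3&=wF_0+au_yF_2+bu_xF_4,\\
\partial_xF_2-\partial_yF_4&=vF_0+bu_xF_1+au_yF_3 .
\end{aligned} \tag{4.2}$$

By the first of these, (3.3) is equivalent to $F_0=F_2=F_3=0$. We rank derivatives by their order and then lexicographically with $x>y>s$. The three equations are then solved for their leading derivatives $u_{xx}$, $u_{yys}$ and $u_{xys}$. The integrability conditions are those for $u_{xxys}$ and $u_{xyys}$, and both hold by (4.2).

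Riquier's theorem [15] states that an analytic system in such a solved form, whose integrability conditions hold, has a unique local analytic solution for any analytic prescription of the parametric derivatives. These are the derivatives which cannot be obtained by differentiating a leading one. Here, they are encoded in

$$u(0,y,0),\quad u_x(0,y,0),\quad u(0,0,s),\quad u_x(0,0,s),\quad u_y(0,0,s), \tag{4.3}$$

where the arguments are $(x,y,s)$.

The first two functions are Cauchy data for $F_0=0$ on $s=0$. By (3.2), the normals $e_1,e_2$ are parallel in the normal bundle of each fibre, and $(\kappa_1,\kappa_2)=-(v,w)/u_s$. Hence, the last three functions prescribe the arc length and curvature vector of the fibre $x=y=0$ at will.

**Theorem 4.2.** *Let $b\neq0$. Any analytic data (4.3) which are consistent at the origin, and for which $u_s\psi_1\psi_2\neq0$ there, determine a unique local analytic solution of (3.3). In particular, any regular analytic curve is locally a fibre of a Weingarten motion.*

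## 5. Determination of the fibres and fluid flow

### 5.1. The velocity field

In Euclidean space, a solution of (3.3) determines the frame and the position vector $\boldsymbol r$ through the compatible linear system

$$de_i=\omega^j_ie_j,\qquad d\boldsymbol r=u_s\boldsymbol t\,ds+\psi_1e_1dx+\psi_2e_2dy$$

with the coefficients (3.2). The fibres are the $s$-lines. If the solution depends on $\tau$ then the velocity in Theorem 3.1 is $\boldsymbol q=\boldsymbol r_\tau-u_\tau\boldsymbol t$.

We now return to arbitrary $K$ and determine all velocities compatible with a time-independent fibre distribution (3.1), without imposing (2.3)₂. In the coordinates $(u,x,y)$, we have $\boldsymbol t=\partial_u$, and the volume density is $\psi_1\psi_2$. Thus, (2.1) holds if and only if $\boldsymbol q=\phi\,\partial_u+X\partial_x+Y\partial_y$ has coefficients independent of $u$ and

$$X_x+Y_y+(\alpha+\delta)\phi=0 .$$

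If the normal surfaces are not umbilic then $(\alpha+\delta)'=-(\alpha-\delta)^2\neq0$. Hence, $\phi=0$ and $(X,Y)=(\Phi_y,-\Phi_x)$ for some function $\Phi$. In the orthogonal coordinates $(s,x,y)$, this reads

$$\boldsymbol q=\Phi_y\partial_x-\Phi_x\partial_y-\frac{\Phi_yu_x-\Phi_xu_y}{u_s}\,\partial_s,\qquad \boldsymbol t=\frac{1}{u_s}\partial_s . \tag{5.1}$$

Since $\psi_1^2$ and $\psi_2^2$ are linearly independent, $\mathcal L_{\boldsymbol q}h=0$ holds precisely when $(X,Y)=(c_1,c_2)$ is independent of $x$ and $y$. In that case,

$$\gamma=-u_s\,(E_xdx+E_ydy),\qquad E=\frac{c_1u_x+c_2u_y}{u_s}. \tag{5.2}$$

It remains to confirm that these motions are fully three-dimensional. A Killing field which preserves $\boldsymbol t$ must be of the form (5.1) with $(X,Y)$ constant and $\gamma=0$. By (5.2), a non-zero field of this kind exists only if the Jacobian of $(u_x/u_s,u_y/u_s)$ with respect to $(x,y)$ vanishes. At the origin, this Jacobian is quadratic in the parametric derivative $u_{xy}$, with leading coefficient $-u_s^{-2}$. It is therefore non-zero for generic data.

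Next, by (2.2), laminae would have to be tangent to $\ker\gamma$, which requires $E_xE_{ys}-E_yE_{xs}=0$. Modulo (3.3), the parametric derivatives $u_{xss}$ and $u_{yss}$ enter the left-hand side only through the term
$$\frac{E}{u_s}\,(E_yu_{xss}-E_xu_{yss}).$$
For $(c_1,c_2)\neq0$, the condition therefore fails for generic data. We have thus established the following result.

**Theorem 5.1.** *Let $u(x,y,s)$ be a solution of (3.3) with non-umbilic normal surfaces. The solutions $\boldsymbol q$ of (2.1) for its fibre distribution are given by (5.1) with an arbitrary stream function $\Phi(x,y,\tau)$. The steady longitudinal motions among them correspond to $\Phi=c_1y-c_2x$. For $(c_1,c_2)\neq0$ and generic data (4.3), such a motion is not laminar, and its fibre distribution is invariant under no one-parameter group of isometries.*

### 5.2. Motions generated by a space curve

In Case (B) with $K=0$, the fibres may be found by quadratures. Let $\boldsymbol\Gamma(s)$ be any curve parametrised by arc length, with unit tangent $\boldsymbol T$ and orthonormal normals $\boldsymbol N_1,\boldsymbol N_2$ such that
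$$\boldsymbol T'=\varkappa_1\boldsymbol N_1+\varkappa_2\boldsymbol N_2,\qquad \boldsymbol N_j'=-\varkappa_j\boldsymbol T .$$
We define

$$\boldsymbol\eta=e^{-s}\Big(x+\int e^s\varkappa_1\,ds\Big)\boldsymbol N_1+e^{-s}\Big(y+\int e^s\varkappa_2\,ds\Big)\boldsymbol N_2,$$

$$\boldsymbol t=\boldsymbol T+\frac{2(\boldsymbol\eta-\boldsymbol T)}{1+|\boldsymbol\eta|^2},\qquad \boldsymbol r=\boldsymbol\Gamma-\boldsymbol T+\boldsymbol t,\qquad e^u=\frac{2e^{-s}}{1+|\boldsymbol\eta|^2}.$$

For fixed $s$, the map $(x,y)\mapsto\boldsymbol t$ is an inverse stereographic projection with conformal factor $e^u$. Moreover, the relation $\boldsymbol\eta_s=\boldsymbol T'-\boldsymbol\eta-(\boldsymbol\eta\cdot\boldsymbol T')\boldsymbol T$ gives

$$\boldsymbol r_s=\frac{|\boldsymbol\eta|^2-1-2\boldsymbol\eta\cdot\boldsymbol T'}{1+|\boldsymbol\eta|^2}\,\boldsymbol t=u_s\boldsymbol t .$$

Hence, $d\boldsymbol r^2=u_s^2ds^2+e^{2u}(dx^2+dy^2)$, and

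$$\boldsymbol q=c_1(\boldsymbol r_x-u_x\boldsymbol t)+c_2(\boldsymbol r_y-u_y\boldsymbol t)$$

is a steady longitudinal motion wherever $u_s\neq0$.

The fibres are the spatial tractrices of the curve $\boldsymbol\Gamma-\boldsymbol T$, and $\boldsymbol\Gamma$ itself is the fibre obtained as $x^2+y^2\to\infty$. Such curves are familiar from bicycle kinematics [16], and their planar analogues occur as fibres in [5].

### 5.3. Laminar motions

Classes 3 and 4 are not empty. In cylindrical coordinates $(R,\varphi,Z)$, take $\boldsymbol t$ parallel to $\nabla(Z-c\varphi)$ and

$$\boldsymbol q=V(R)\partial_\varphi+W(R)\partial_Z,\qquad R^2V'=-cW'.$$

Then $\dot g=2W'\,dR\,(dZ-c\,d\varphi)$, so that this is a helical motion whose laminae are coaxial cylinders.

Next, for a function $\varrho(u)$ and a parameter $c=c(\tau)$, consider the classical bending of surfaces of revolution

$$R=\frac{\varrho}{c},\qquad\varphi=cy,\qquad Z=cx+\int\sqrt{1-\varrho'^2/c^2}\,du .$$

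The Euclidean metric becomes

$$g=\Big(du+\sqrt{c^2-\varrho'^2}\,dx\Big)^2+\varrho'^2dx^2+\varrho^2dy^2 .$$

Here, $\delta=\varrho'/\varrho$ and $P_{11}=\varrho'''/\varrho'-\varrho''/\varrho$. For generic $\varrho$, the motion therefore falls under Case (i) of Section 3.2.

## Conclusion

The geometric description of fibre-reinforced fluids in a curved stratum has been extended to steady and non-steady motions in three dimensions, under two conditions which every two-dimensional motion satisfies. The Gauss equation of [7] governs the stratified motions, while every non-laminar motion is a Weingarten motion and hence integrable. The non-umbilic Weingarten fibre distributions also carry motions with transverse shear, parametrised by an arbitrary stream function.

Three questions remain open here. Classes 3 and 4 have been characterised geometrically, but their members have not been listed. Fibres which are not orthogonal to a family of surfaces have not been treated. Finally, it would be of interest to know which Weingarten motions balance momentum without a body force.
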